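\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\const}{\mathrm{const}}
\newcommand{\rd}{{\rm d}}
\newcommand{\re}{{\rm e}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\PP}{{\mathsf P}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\dett}{\operatorname{det}_2}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{On Bounded Solutions of the Generalized Pantograph Equation with Arbitrary Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T.~Kato asked which linear functional-differential equations with both advanced and delayed rescaled arguments have bounded solutions. The answer is known for balanced equations, whose solutions are harmonic functions of a Markov process. We treat the equation $y^{(m)}(x)=\sum_{k<m}\sum_j a_{jk}\,y^{(k)}(\alpha_jx)$ with arbitrary complex coefficients and arbitrary $\alpha_j>0$. The deciding quantity is the Lagrange \emph{mean motion} $K$ of the sum $\sum_j a_{j0}\alpha_j^{it}$. For every equation without intermediate derivatives, in particular for every first-order equation, the space of bounded solutions is infinite-dimensional if $K>0$ and contains only constants if $K<0$. We expand every bounded solution of such an equation in explicit Mellin--Barnes integrals, and count the solutions in the critical case $K=0$ under two nondegeneracy conditions. With intermediate derivatives, the sign of $K$ still decides, provided that their coefficients avoid a pluripolar set; exceptions do occur. The proofs use a difference equation for the Mellin transform, together with plurisubharmonicity of regularized determinants.
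\end{abstract}

\section{Introduction}\label{sec1}

The \emph{pantograph equation} $y'(x)=a_1y(x)+a_2\,y(qx)$ takes its name from the work of Ockendon and Tayler \cite{OT} on current collection by electric locomotives. The behavior of its solutions at infinity was determined by Kato and McLeod \cite{KM} and Kato \cite{K}, and the theory was extended to systems and to neutral equations by Iserles \cite{I}. Here the argument is either delayed ($q<1$) or advanced ($q>1$), so a solution can be continued step by step in one direction.

Much less is known when both kinds of argument are present. Consider the generalized pantograph equation
\begin{equation}\label{eq:main}
y^{(m)}(x)=\sum_{k=0}^{m-1}\sum_{j=1}^{\ell}a_{jk}\,y^{(k)}(\alpha_jx),\qquad x\ge0,
\end{equation}
with distinct $\alpha_j>0$ and with $a_{jk}\in\CC$, solutions being functions in $C^m[0,\infty)$. The problem of deciding whether such equations have bounded solutions, and of describing them, goes back to Kato \cite{K}. Derfel and Molchanov \cite{DM} treated some special equations by spectral methods. Most other results concern \emph{balanced} equations, such as
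\begin{equation}\label{eq:bal}
y'(x)+y(x)=\sum_j p_j\,y(\alpha_jx),\qquad p_j>0,\quad\sum_jp_j=1 .
\end{equation}
With $\bar K:=\sum_jp_j\ln\alpha_j$, Derfel \cite{Der} showed that Eq.~(\ref{eq:bal}) has a nonconstant bounded solution if $\bar K>0$ and none if $\bar K<0$. Bogachev, Derfel, Molchanov, and Ockendon \cite{BDMO} proved that there is none if $\bar K=0$, and covered second-order equations with distributed rescaling as well. Balanced equations of higher order and with shifts were treated in Ref.\ \cite{BDM}, and solutions of power growth by Derfel and van Brunt \cite{DvB}. The proofs in Refs.\ \cite{BDM,BDMO,Der} are probabilistic and rest on the conditions on $p_j$ in Eq.~(\ref{eq:bal}). To our knowledge, no general criterion has been available without them, even for $m=1$.

In this paper we drop both positivity and balance. Set
\begin{equation}\label{eq:Pk}
P_k(s):=(-1)^{m-k}\sum_{j=1}^\ell a_{jk}\,\alpha_j^s,\qquad P(s):=P_0(s).
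\end{equation}
We assume throughout that the \emph{characteristic function} $P$ is not identically zero. Let $\vartheta(t)$, $t\in\RR$, be a branch of $\arg P(it)$ that is continuous between the zeros of $P(it)$ and, at a zero of multiplicity $k$, jumps by
\begin{equation}\label{eq:jumps}
(2-k)\pi\quad\text{if } t\ne0,\qquad\qquad -k\pi\quad\text{if } t=0 .
\end{equation}
The role of $\bar K$ will be played by the \emph{mean motion}\footnote{The existence of mean motions is a problem of Lagrange from celestial mechanics, solved by Bohl \cite{Bohl}, Weyl \cite{Weyl}, and Jessen and Tornehave \cite{JT}. Since the rule (\ref{eq:jumps}) differs from the usual one at multiple zeros, we prove the existence of the limit in Section~\ref{sec3}.}
\begin{equation}\label{eq:K}
K:=\lim_{t\to\pm\infty}\frac{\vartheta(t)}{t}\,.
\end{equation}

Let $\calB$ be the space of bounded solutions modulo the constant ones, and let $b:=(a_{jk})_{k\ge1}\in\CC^{\ell(m-1)}$ be the vector of coefficients of the intermediate derivatives. We begin with the case $b=0$,
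\begin{equation}\label{eq:red}
y^{(m)}(x)=\sum_{j=1}^\ell a_{j0}\,y(\alpha_jx),\qquad x\ge0,
\end{equation}
which includes all equations (\ref{eq:main}) of the first order.

\begin{theorem}\label{th1}
If $K>0$, the bounded solutions of Eq.~(\ref{eq:red}) form an infinite-dimensional space. If $K<0$, every bounded solution of Eq.~(\ref{eq:red}) is constant.
\end{theorem}

The intermediate derivatives can change this answer only for a very thin set of coefficients. Recall that a set is \emph{pluripolar} if some plurisubharmonic function $u\not\equiv-\infty$ equals $-\infty$ on it. Proper analytic subsets are pluripolar. A pluripolar set is Lebesgue null, and so is its trace on the real subspace.

\begin{theorem}\label{th2}
Fix $m\ge2$ and any $\alpha_j$, $a_{j0}$.

\textup{(a)} If $K>0$, then Eq.~(\ref{eq:main}) has $\dim\calB=\infty$ for all $b$ outside a pluripolar set.

\textup{(b)} If $K<0$, then Eq.~(\ref{eq:main}) has $\calB=\{0\}$ for all $b$ outside a proper complex-analytic subset of\/ $\CC^{\ell(m-1)}$.

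Both conclusions also hold for all sufficiently small $b$.
\end{theorem}

The same statements hold on the whole line. Indeed, the reflection $x\mapsto-x$ preserves $K$, and a solution satisfying the $m$ conditions $y(0)=\dots=y^{(m-1)}(0)=0$ can be extended by zero.

For typical $\alpha_j$, Weyl's formula for the mean motion turns $K$ into an average of the $\ln\alpha_j$, just as in the balanced case. The weights now come from a planar random walk.

\begin{corollary}
Let $\ell\ge3$, let all $a_{j0}\ne0$, and let the numbers $\ln(\alpha_j/\alpha_1)$, $j\ge2$, be rationally independent. Then Theorems \ref{th1} and \ref{th2} hold with
$$
K=\sum_{j=1}^\ell w_j\ln\alpha_j,\qquad w_j:=\PP\Bigl\{\Bigl|\sum_{r\ne j}a_{r0}\,\re^{i\phi_r}\Bigr|<|a_{j0}|\Bigr\},
$$
where the $\phi_r$ are independent and uniform on $[0,2\pi]$.
\end{corollary}

If $\ell=3$ and the $|a_{j0}|$ are the sides of a triangle, then $\pi w_j$ is the angle opposite $|a_{j0}|$. For instance, whatever the signs, the equation
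$$
y'(x)=\pm5\,y(x)\pm4\,y(2x)\pm3\,y(\beta x)
$$
has no nonzero bounded solution for $\beta=1/3$, and infinitely many independent ones for $\beta=2/5$.

We next describe the bounded solutions of Eq.~(\ref{eq:red}), including the critical case $K=0$. Put
$$
\theta_+:=\liminf_{t\to+\infty}\frac1t\int_0^t\vartheta(u)\,\rd u,\qquad
\theta_-:=\limsup_{t\to-\infty}\frac1t\int_0^t\vartheta(u)\,\rd u,
$$
$$
J:=\{u\in\RR:\ \theta_--m\pi/2\le u\le\theta_++m\pi/2\}.
$$
Thus $J=\RR$ if $K>0$, and $J=\varnothing$ if $K<0$. With the explicit infinite product $W=W_0$ of Eq.~(\ref{eq:W}) below, define
\begin{equation}\label{eq:yn}
y_n(x):=W(0)+\frac1{2\pi i}\int_{\Re s=1/2}\Gamma(-s)\,W(s)\,\re^{-2\pi ins/m}\,x^s\,\rd s .
\end{equation}
Finally, list the zeros of $P$ in $\Re s<0$ according to multiplicity, and add one copy of each nonzero imaginary zero. A list is called \emph{separated} if for each $\varepsilon>0$ there is $c>0$ such that
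\begin{equation}\label{eq:S}
|\rho-\rho'|+|\Re\rho|\ge c\,\re^{-\varepsilon|\Im\rho|}\qquad\text{for any two entries }\rho,\rho'.
\end{equation}
Our list is separated, for example, if all $\alpha_j$ are integer powers of one number, or if $|P(it)|+|P'(it)|$ is bounded away from zero.

\begin{theorem}\label{th3}
\textup{(a)} Let $\calN$ be the set of $n\in\ZZ$ such that, for some $C=C(n)$,
\begin{equation}\label{eq:N}
\int_0^t\vartheta(u)\,\rd u-2\pi nt+\frac{m\pi}{2}\,|t|\ge-C\ln(2+|t|),\qquad t\in\RR .
\end{equation}
Every bounded solution of Eq.~(\ref{eq:red}) has the form $y=\const+\sum_{n\in\calN}c_ny_n$, the integrals and the series converging as distributions on $(0,\infty)$. In particular, $\dim\calB\le\#(J\cap2\pi\ZZ)$.

\textup{(b)} If the above list is separated, the functions $y_n$ with $2\pi n$ in the interior of $J$ are bounded solutions, linearly independent in $\calB$. If, in addition, no endpoint of $J$ lies in $2\pi\ZZ$, then
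$$
\dim\calB=\#(J\cap2\pi\ZZ).
$$
\end{theorem}

The endpoint case is of a different nature: there the existence of bounded solutions can depend on Diophantine properties of the $\ln\alpha_j$ (see Section~\ref{sec2}). We do not treat shifted arguments, rescaled derivatives of order $m$, or the case $K=0$, $b\ne0$. Nor do we know whether there are any exceptions in Theorem~\ref{th2}(a).

The idea of the proof is as follows. After division by $\Gamma(-s)$, the Mellin transform of a solution satisfies
\begin{equation}\label{eq:diff}
G(s+m)=\sum_{k=0}^{m-1}P_k(s)\,G(s+k).
\end{equation}
Boundedness of $y$ forbids poles of $G$ in $\Re s>0$ and allows at most exponential growth along vertical lines. For $b=0$, the smallest solution without forbidden poles behaves like $\exp(-Kt^2/2m)$, $t=\Im s$, which explains the role of the sign of $K$. For $b\ne0$ we have no explicit solution. We truncate the problem to $|t|\le T$, with an error of order $\exp(-cT^2)$. The determinant of the truncated problem is an entire function of $b$ of size only $\exp(CT)$, so it can be as small as the error only for very few $b$.

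Several ingredients are classical. Mellin transforms are a standard tool for pantograph equations (see, e.g., Ref.\ \cite{vB}), expansions like that in Theorem~\ref{th3} go back to de Bruijn \cite{dB} in the case of one term, and the factor $\Gamma(-s)$ is that of Ramanujan's master theorem. First-order recurrences of the type (\ref{eq:diff}) also govern exponential functionals of L\'evy processes. In that setting, uniqueness arguments through a periodic quotient, and estimates by the integral of an argument, appear in Refs.\ \cite{KP,PS}. Our use of Lelong numbers to confine an exceptional set is modeled on Bombieri \cite{Bom}.

Section \ref{sec2} illustrates the theorems by three examples. In Section \ref{sec3} we study the zeros of $P$ and construct $W$. Section \ref{sec4} relates Eq.~(\ref{eq:main}) to Eq.~(\ref{eq:diff}), and Section \ref{sec5} contains the determinant argument. The theorems and the corollary are proved in Section~\ref{sec6}.

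\section{Three examples}\label{sec2}

\emph{The balanced equation.} For Eq.~(\ref{eq:bal}), with not all $\alpha_j=1$, we have $P(s)=1-\sum_jp_j\alpha_j^s$ and $\Re P(it)\ge0$. The principal value $\Arg P(it)$ has mean zero on each half-line, by equidistribution and the symmetry under complex conjugation. At a zero of $P(it)$ all $\alpha_j^{it}$ equal $1$. The zero is simple if $\bar K\ne0$ and double if $\bar K=0$, and the principal value jumps there by $-\pi\operatorname{sgn}\bar K$.

If $\bar K\le0$, the rule (\ref{eq:jumps}) therefore gives $\vartheta(t)=\Arg P(it)-2\pi{\bf 1}_{\{t>0\}}$. Hence $\theta_-=0$, $\theta_+=-2\pi$, and $J=\varnothing$, which recovers the Liouville theorems of Refs.\ \cite{BDMO,Der} for Eq.~(\ref{eq:bal}). If $\bar K>0$ and $P(it)$ vanishes only at $t=0$, then $J=[-\pi/2,\pi/2]$ and $\dim\calB=1$. Note that $K=0$ in both cases.

\medskip
\emph{An exceptional equation.} The equation
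$$
y''(x)=2y'(2x)+y'(x/4)-y(x/2)
$$
has $K=-\ln2$. It can be written as $v'(x)=v(x/4)$, where $v(x):=y'(x)-y(2x)$. So it is satisfied by every solution of $y'(x)=y(2x)$, for which $K=\ln2$. Thus $\dim\calB=\infty$, and the exceptional set in Theorem~\ref{th2}(b) cannot be omitted.

\medskip
\emph{Small divisors.} We claim that the equation
\begin{equation}\label{eq:sd}
y''(x)+y(x)=\tfrac14\,y(2x)+\tfrac14\,y(\beta x)
\end{equation}
has $\dim\calB=2$ for almost every $\beta\in(0,1)$, but no nonzero bounded solution for a residual set of $\beta$. For $\Re s=0$, write
$$
\ln(-P(s))=\ln\bigl(1-\tfrac14 2^s-\tfrac14\beta^s\bigr)=-\sum_{p+q\ge1}c_{pq}\,\re^{\lambda_{pq}s},\qquad\lambda_{pq}:=p\ln2+q\ln\beta,
$$
where $p,q\ge0$, $c_{pq}>0$, and $\sum_{p+q=n}c_{pq}=2^{-n}/n$. Then
$$
\int_0^t\vartheta(u)\,\rd u=\pi t-F(t),\qquad F(t):=\sum_{\lambda_{pq}\ne0}c_{pq}\,\frac{1-\cos\lambda_{pq}t}{\lambda_{pq}}=o(t).
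$$
Hence $J=[0,2\pi]$ and $\calN\subset\{0,1\}$. As $F$ is even, Eq.~(\ref{eq:N}) shows that $\calN=\varnothing$ unless $F(t)\le C\ln(2+|t|)$.

Let $\beta_0\in(0,1)$ be a rational power of $2$, and take $\beta=\beta_0\,\re^{1/t}$. As $t\to+\infty$, dominated convergence gives $F(t)/t\to\sum c_{pq}(1-\cos q)/q>0$, the sum being over the pairs with $2^p\beta_0^q=1$. So, for each $n$, the open set of $\beta$ such that $F(t)>\sqrt t$ for some $t>n$ is dense. On the intersection of these sets, $\calN=\varnothing$.

For almost every $\beta$, on the other hand, $|\lambda_{pq}|\ge c\,(p+q)^{-2}$. Then
$$
V(s):=\exp\Bigl(-\sum\frac{c_{pq}\,\re^{\lambda_{pq}s}}{\re^{2\lambda_{pq}}-1}\Bigr)=\sum_{\gamma>0} v_\gamma\gamma^s
$$
is defined in the Banach algebra with norm $\sum_\gamma|v_\gamma|\max(1,\gamma^2)$. The identity $V(s+2)=-P(s)V(s)$ means that $(1-\gamma^2)v_\gamma=\frac14v_{\gamma/2}+\frac14v_{\gamma/\beta}$. Hence the two almost periodic functions $\sum_\gamma v_\gamma\re^{\pm i\gamma x}$ solve Eq.~(\ref{eq:sd}), and the claim follows.

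\section{Zeros and the canonical product}\label{sec3}

From now on $s=\sigma+it$, $\NN=\{1,2,\dots\}$, and $\NN_0=\NN\cup\{0\}$. The letters $C,c$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$. For a list $A$ of complex numbers, possibly with repetitions, put
$$
\Pi_A(s):=\prod_{\rho\in A}\min\{1,|s-\rho|\}.
$$
Let $Z$ be the list of all zeros of $P$, with multiplicities.

\begin{definition}\normalfont
For $0\le\delta\le1/8$, the list $Z_-^\delta$ consists of the entries of $Z$ with $\Re\rho<-\delta$, and of one copy of each nonzero imaginary zero whose distance from all other points of $Z$ exceeds $\delta$. The remaining entries of $Z$ form $Z_+^\delta$. For $t>0$, let $N_\delta(t)$ be the number of entries of $Z_+^\delta$ with $0\le\Im\rho<t$; for $t\le0$, let it be minus the number of those with $t\le\Im\rho<0$.
\end{definition}

Thus $Z_-^\delta\subset\{\Re s\le0\}$ and $Z_+^\delta\subset\{\Re s\ge-\delta\}$. The list $Z_-^0$ is the one in Theorem~\ref{th3}. For $\delta>0$ the list $Z_-^\delta$ is always separated, since the left-hand side of Eq.~(\ref{eq:S}) exceeds $\delta$.

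\begin{proposition}\label{pr1}
\textup{(a)} The list $Z$ lies in a vertical strip, and has a bounded number of entries in each horizontal strip of height $1$. In every vertical strip, $|P|\asymp\Pi_Z$. The oscillation of $\vartheta$ on unit intervals is bounded.

\textup{(b)} The limits $D_\delta:=\lim_{t\to\pm\infty}N_\delta(t)/t$ exist, and $D_\delta\to D_0$ as $\delta\to0$.
\end{proposition}

\begin{proof}
We use the torus method of Refs.\ \cite{JT,Weyl}. The closure $\TT$ of the curve $\zeta(t):=(\alpha_j^{it})_{j\le\ell}$ is a torus. For $\zeta\in\TT$ put $P_\zeta(s):=(-1)^m\sum_ja_{j0}\zeta_j\alpha_j^s$, so that $P(\,\cdot+it)=P_{\zeta(t)}$. For large $|\Re s|$ one term dominates, so the zeros of all $P_\zeta$ lie in one vertical strip.

Given $R$ and $\zeta_0\in\TT$, choose $R'>R+1$ such that $P_{\zeta_0}\ne0$ on $|s|=R'$. By Hurwitz's theorem, for $\zeta$ near $\zeta_0$,
$$
P_\zeta(s)=\re^{g_\zeta(s)}\prod_{P_\zeta(\rho)=0,\ |\rho|<R'}(s-\rho),\qquad|s|\le R,
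$$
with a fixed number of factors and with $\Re g_\zeta$, $g_\zeta'$ uniformly bounded. Finitely many such neighborhoods cover $\TT$, and part (a) follows.

Now form the list $Z_+^\delta$ for $P_\zeta$, treating the origin like any other imaginary point, and let $\nu_\delta(\zeta)$ count its entries with $0\le\Im\rho<1$. This is a bounded integer-valued function. Since multiplicities are bounded, its level sets are obtained from relatively compact semianalytic sets by finitely many Boolean operations and projections. They are therefore subanalytic, and their boundaries have measure zero (see Ref.\ \cite{BM}). So $\nu_\delta$ is Riemann integrable. As $N_\delta(t)=\int_0^t\nu_\delta(\zeta(u))\,\rd u+O(1)$, Weyl's equidistribution theorem gives $D_\delta=\int_\TT\nu_\delta\,\rd\zeta$, with the normalized Haar measure. Finally, $\nu_\delta\to\nu_0$ pointwise and boundedly.
\end{proof}

Let $a_*\alpha_*^s$ be the nonzero term of $P$ with the largest $\alpha_j$, and write $P(s)=a_*\alpha_*^s\tilde P(s)$. Then $\tilde P(s)=1+O(\re^{-c\sigma})$ as $\sigma\to+\infty$. Define
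\begin{equation}\label{eq:W}
W_\delta(s):=a_*^{s/m}\,\alpha_*^{s(s-m)/(2m)}\;
\frac{\prod_{\rho\in Z_+^\delta}\bigl(1-\re^{\mp2\pi i(s-\rho)/m}\bigr)}{\prod_{r\ge0}\tilde P(s+rm)}\,,
\end{equation}
with the upper sign if $\Im\rho\ge0$ and the lower sign otherwise. Both products converge locally uniformly. Set also
$$
\Theta_\delta(t):=t\arg a_*+\frac{t^2}{2}\ln\alpha_*-2\pi\int_0^tN_\delta(u)\,\rd u,\qquad K_\delta:=\ln\alpha_*-2\pi D_\delta,
$$
so that
\begin{equation}\label{eq:Theta}
\Theta_\delta(t)=\tfrac12K_\delta\,t^2+o(t^2)\qquad(t\to\pm\infty).
\end{equation}

\begin{proposition}\label{pr2}
We have $W_\delta(s+m)=P(s)W_\delta(s)$ and, in every vertical strip,
\begin{equation}\label{eq:West}
|W_\delta(s)|\asymp\re^{-\Theta_\delta(t)/m}\;\frac{\Pi_{Z_+^\delta+m\NN}(s)}{\Pi_{Z_-^\delta-m\NN_0}(s)}\,.
\end{equation}
For a suitable value of $\arg a_*$, which we fix,
\begin{equation}\label{eq:phase}
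\Theta_0(t)=\int_0^t\vartheta(u)\,\rd u+O(1).
\end{equation}
The limit (\ref{eq:K}) exists, and $K=K_0=\lim_{\delta\to0}K_\delta$.
\end{proposition}

\begin{proof}
The product over $Z_+^\delta$ is $m$-periodic, whence the recurrence. The logarithm of the modulus of its factor equals
$$
\frac{2\pi}m\max\{0,\pm(t-\Im\rho)\}+\ln\Pi_{\rho+m\ZZ}(s)+O\bigl(\re^{-2\pi|t-\Im\rho|/m}\bigr).
$$
On summing over $\rho$, the first terms give $\frac{2\pi}m\int_0^tN_\delta(u)\,\rd u$, and the errors give $O(1)$ by Proposition~\ref{pr1}(a). By the same proposition, the denominator in Eq.~(\ref{eq:W}) has modulus $\asymp\Pi_{Z-m\NN_0}(s)$. Canceling the common factors, we obtain Eq.~(\ref{eq:West}).

In particular, $W=W_0$ has a holomorphic logarithm in $0<\sigma<m$. The difference of boundary values $\arg W(m+it)-\arg W(it)$ is a branch of $\arg P(it)$. If a zero $i\tau$ occurs $k_\pm$ times in $Z_\pm^0$, then $W$ has a pole of order $k_-$ at $i\tau$ and a zero of order $k_+$ at $m+i\tau$. So this branch jumps at $\tau$ by $\pi(k_--k_+)$, in agreement with Eq.~(\ref{eq:jumps}). After adding a multiple of $2\pi$ to $\arg a_*$, it coincides with $\vartheta$.

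The function $\Lambda(t):=\int_0^m\ln|W(\sigma+it)|\,\rd\sigma$ is continuous, and $\Lambda'=-\vartheta$ between the zeros by the Cauchy--Riemann equations. Also $\Lambda=-\Theta_0+O(1)$ by Eq.~(\ref{eq:West}). This proves Eq.~(\ref{eq:phase}). Finally, by Proposition~\ref{pr1}(a),
$$
\vartheta(t)=\Theta_0(t+1)-\Theta_0(t)+O(1)=t\ln\alpha_*-2\pi N_0(t)+O(1),
$$
and Proposition~\ref{pr1}(b) completes the proof.
\end{proof}

\section{Mellin transform}\label{sec4}

We first pass from bounded solutions to Eq.~(\ref{eq:diff}).

\begin{proposition}\label{pr3}
Let $y$ be a bounded solution of Eq.~(\ref{eq:main}). Then
$$
G(s):=\frac1{\Gamma(-s)}\int_0^\infty\bigl(y(x)-y(0)\bigr)\,x^{-s-1}\,\rd x,\qquad0<\sigma<1,
$$
extends meromorphically to $\sigma>-1$ and satisfies Eq.~(\ref{eq:diff}) there. For $\sigma$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{eq:Gbound}
|G(s)|\le C(1+|t|)^C\re^{\pi|t|/2}.
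\end{equation}
The quotient $G/W_0$ is holomorphic in $-1<\sigma<m$. If $G\equiv0$, then $y$ is constant.
\end{proposition}

\begin{proof}
The equation implies that $y\in C^\infty[0,\infty)$. Take a smooth function $\chi$ of compact support, equal to $1$ near $0$, and put
$$
Y_0(s):=\int_0^\infty\chi y\,x^{-s-1}\,\rd x\ \ (\sigma<0),\qquad Y_1(s):=\int_0^\infty(1-\chi)\,y\,x^{-s-1}\,\rd x\ \ (\sigma>0).
$$
Integration by parts extends $Y_0$ to $\CC$, with at most simple poles at $\NN_0$, and shows that it is bounded for $|t|\ge1$ in vertical strips. Moreover, $|Y_1(s)|\le C/\sigma$ for bounded $\sigma>0$. In $0<\sigma<1$ we have $Y_0+Y_1=\Gamma(-s)G$. Hence $G$ extends holomorphically to $\sigma>0$, and Eq.~(\ref{eq:Gbound}) follows from Stirling's formula.

Write Eq.~(\ref{eq:main}) as $Ly=0$, with all terms on the left. The function $\phi:=L(\chi y)=-L((1-\chi)y)$ has compact support in $(0,\infty)$, so $\Phi(s):=\int_0^\infty\phi\,x^{-s-1}\rd x$ is entire. With $(s+1)_k:=(s+1)\cdots(s+k)$, consider
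$$
(s+1)_m\,Y(s+m)-\sum_{j,k}a_{jk}\,\alpha_j^s\,(s+1)_k\,Y(s+k).
$$
For $Y=Y_0$ this equals $\Phi(s)$, by integration by parts for $\sigma<-m$ and analytic continuation. For $Y=Y_1$ and $\sigma>0$ it equals $-\Phi(s)$. To see this, integrate $L((1-\chi)y)$ against $x^{-s-1}\chi(x/R)$, move all derivatives to the latter function, and let $R\to\infty$. We add the two identities and use
\begin{equation}\label{eq:Gamma}
(s+1)_k\,\Gamma(-s-k)=(-1)^k\,\Gamma(-s).
\end{equation}
This gives Eq.~(\ref{eq:diff}) for $\sigma>0$.

Solving Eq.~(\ref{eq:diff}) for $G(s)$ extends $G$ to $\sigma>-1$ in such a way that $PG$ is holomorphic. Since $\Gamma(-s)G(s)=O(1/\sigma)$ as $\sigma\downarrow0$ with $t$ fixed, the imaginary poles of $G$ are simple and the origin is not a pole. Hence the poles of $G$, with multiplicities, belong to $Z_-^0$. By Eq.~(\ref{eq:West}), $W_0$ has these poles and has no zeros in $\sigma<m$, so $G/W_0$ is holomorphic. The last assertion is the uniqueness theorem for the Mellin transform.
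\end{proof}

In the converse direction, some care is needed because poles may approach the imaginary axis.

\begin{proposition}\label{pr4}
Let $Z_-^\delta$ be separated. Let $G$ be meromorphic near the strip $-\frac14\le\sigma\le m+\frac12$ and satisfy Eq.~(\ref{eq:diff}) for $0\le\sigma\le\frac12$. Suppose that, for some $\eta>0$,
\begin{equation}\label{eq:Gcond}
|G(s)|\le C\,\re^{(\pi/2-\eta)|t|}\big/\Pi_{Z_-^\delta}(s)
\end{equation}
in the strip. Then
$$
y(x):=G(0)+\frac1{2\pi i}\int_{\Re s=1/2}\Gamma(-s)\,G(s)\,x^s\,\rd s
$$
is a bounded solution of Eq.~(\ref{eq:main}), and it is nonconstant unless $G\equiv0$.
\end{proposition}

\begin{proof}
Note that $G$ is regular at $0$ and in $\sigma>0$. For $k\le m$, move the line of integration to $\sigma=k+\frac12$, differentiate $k$ times, and use Eq.~(\ref{eq:Gamma}). We get
$$
(-1)^ky^{(k)}(x)=G(k)+\frac1{2\pi i}\int_{\Re s=1/2}\Gamma(-s)\,G(s+k)\,x^s\,\rd s .
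$$
Thus $y\in C^m[0,\infty)$, and Eq.~(\ref{eq:main}) follows from Eq.~(\ref{eq:diff}) at $s=0$ and on $\sigma=\frac12$. If $y$ is constant, then $G\equiv0$ by Fourier inversion.

It remains to bound $y$ for $x\ge1$. The list $A:=Z_-^\delta\cup\{0\}$ is separated, and
$$
|\Gamma(-s)G(s)|\le C\re^{-\eta|t|}/\Pi_A(s),\qquad-\tfrac14\le\sigma\le\tfrac12 .
$$
Let $n_0$ bound the number of entries of $A$ in a disk of radius $1$. Take $\varepsilon=\eta/(2n_0)$ and $c\le1/4$ in Eq.~(\ref{eq:S}), and denote its right-hand side by $r_\rho$. Call $\rho\in A$ \emph{near} if $|\Re\rho|<r_\rho/4$. A near entry is at distance more than $3r_\rho/4$ from all other entries. It is therefore at most a simple pole, and the disks $|s-\rho|\le r_\rho/4$ about the near entries are disjoint.

Move the line of integration to the imaginary axis, replacing its chord in each of these disks by the left arc. This is legitimate, since there are arbitrarily high and low horizontal lines at a fixed distance from $A$. Each point of the new contour is at distance at least $c'\re^{-\varepsilon|t|}$ from $A$, and $|x^s|\le1$ there. So the integrand is $O(\re^{-\eta|t|/2})$, uniformly in $x\ge1$. The poles crossed are near entries, and for the same reasons their residues are $O(\re^{-\eta|\Im\rho|/2})$. Both the integral and the sum of residues are thus bounded.
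\end{proof}

\section{A perturbed periodicity equation}\label{sec5}

When $m\ge2$, division by $W_\delta$ will turn Eq.~(\ref{eq:diff}) into an equation of the form
\begin{equation}\label{eq:U}
U(z+m)-U(z)=(BU)(z):=\sum_{k=1}^{m-1}Q_k(z;b)\,U(z+k),\qquad|\Re z|<\tfrac14 .
\end{equation}
In this section the $Q_k$ are any linear forms in $b\in\CC^p$ whose coefficients are bounded and holomorphic in $|\Re z|<\frac14$. Solutions $U$ are holomorphic in $-\frac14<\Re z<m+\frac14$, and we write $t=\Im z$. Observe that if $U$ is a solution, then so is $\re^{2\pi inz}U$ for every $n\in\ZZ$.

\begin{proposition}\label{pr5}
Fix $\kappa>0$.

\textup{(a)} For all $b$ outside a pluripolar set, Eq.~(\ref{eq:U}) has a solution $U\not\equiv0$ with $U=O(\re^{2\kappa t^2})$ in $0\le\Re z\le m$.

\textup{(b)} For all $b$ outside a proper analytic subset, Eq.~(\ref{eq:U}) has no solution $U\not\equiv0$ with $U=O(\re^{-2\kappa t^2})$ in $0\le\Re z\le m$.

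Both conclusions hold for all small $b$.
\end{proposition}

We need two tools. The first is the $m$-periodic kernel
$$
E_n(z):=\frac im\,\frac{\re^{2\pi inz/m}}{1-\re^{2\pi iz/m}}\,,\qquad n\in\ZZ .
$$
Its principal part at $0$ is $-1/(2\pi z)$, and, uniformly in $n$,
\begin{equation}\label{eq:E}
|E_n(z)|\le\frac{C\,\re^{-2\pi nt/m}}{\min\{1,\dist(z,m\ZZ)\}}\,.
\end{equation}

The second is the regularized determinant $\dett(I-M):=\det\bigl((I-M)\re^M\bigr)$ of an operator $M$ with finite Hilbert--Schmidt norm $\|M\|_{\rm HS}$. It is holomorphic in $M$ and vanishes exactly when $I-M$ is not invertible (see Ref.\ \cite[Ch.~9]{Simon}). If $\mu_i$ are the eigenvalues of $(I-M)^*(I-M)$, then
$$
|\dett(I-M)|^2=\re^{\|M\|_{\rm HS}^2}\prod_i\mu_i\,\re^{1-\mu_i}.
$$
This is immediate for finite rank, and follows in general by approximation. Each factor is at most $\min\{1,\re\mu_i\}$. So, by the min--max principle, if $\|(I-M)g\|\le\varepsilon\|g\|$ on a subspace of dimension $d\ge0$, then
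\begin{equation}\label{eq:det}
|\dett(I-M)|\le\varepsilon^d\exp\bigl\{\tfrac12\bigl(d+\|M\|_{\rm HS}^2\bigr)\bigr\}.
\end{equation}
The case $d=1$ is Carleman's inequality,
\begin{equation}\label{eq:Carl}
\|(I-M)^{-1}\|\le|\dett(I-M)|^{-1}\exp\bigl\{\tfrac12\bigl(1+\|M\|_{\rm HS}^2\bigr)\bigr\}.
\end{equation}
Below, $\chi_T$ is multiplication by the indicator of $[-T,T]$, and $\psi(u):=\re^{-\kappa u^2/2+\pi|u|}$.

\begin{proof}[Proof of part \textup{(a)}]
For $r\in\NN$, set $T_r:=4^r$ and $\kappa_r:=\kappa\bigl(1-\frac1{2r}\bigr)$. Let $H_r:=L^2(\RR,\re^{-2\kappa_rt^2}\rd t)$, with norm $\|\cdot\|_r$, and let $n_r(\tau)$ be the integer nearest to $-m\kappa_r\tau/\pi$. For $f\in H_r$ and $\Re z\notin m\ZZ$, define
$$
(R_rf)(z):=\int_\RR\bigl[E_{n_r(\tau)}(z-i\tau)-E_{n_r(\tau)}(1-i\tau)\bigr]f(\tau)\,\rd\tau .
$$
Since $2\tau(t-\tau)=t^2-\tau^2-(t-\tau)^2$, we have
$$
\re^{-2\pi n_r(\tau)(t-\tau)/m}\le\re^{\kappa_r(t^2-\tau^2)}\,\psi(t-\tau).
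$$
Together with Eq.~(\ref{eq:E}), this gives
\begin{equation}\label{eq:R}
|(R_rf)(z)|\le\frac{C\,\re^{\kappa t^2}\|f\|_r}{\dist(\Re z,m\ZZ)}\,.
\end{equation}
Put $(A_rf)(t):=(BR_rf)(it)$. The operator $A_r$ is linear in $b$. When $H_r$ is identified with $L^2(\RR)$, its kernel is bounded by $C|b|\bigl(\psi(t-\tau)+\re^{-\kappa t^2/2}\psi(\tau)\bigr)$. Hence, uniformly in $r$,
$$
\|A_r\|\le C|b|,\qquad\|\chi_{T_r}A_r\|_{\rm HS}^2\le C|b|^2\,T_r .
$$

Consider the series
$$
u(b):=\sum_{r\ge1}T_r^{-3/2}\ln|\dett(I-\chi_{T_r}A_r)| .
$$
Its terms are plurisubharmonic, vanish at $b=0$, and do not exceed $C|b|^22^{-r}$, by Eq.~(\ref{eq:det}) with $d=0$. So $u$ is plurisubharmonic and $u(0)=0$. Fix $b$ with $u(b)>-\infty$. Then all terms of the series are finite and tend to zero, and Eq.~(\ref{eq:Carl}) yields
\begin{equation}\label{eq:res}
\|(I-\chi_{T_r}A_r)^{-1}\|\le C\exp\bigl(T_r^{3/2}\bigr),\qquad r\in\NN .
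\end{equation}
For small $b$, Eq.~(\ref{eq:res}) holds simply because $\|A_r\|\le\frac12$.

Starting from the bounded function $h_1(t):=(B1)(it)$, define
$$
f_r:=(I-\chi_{T_r}A_r)^{-1}h_r,\qquad h_{r+1}:=(I-\chi_{T_r})A_rf_r,
$$
so that $f_r-A_rf_r=h_r-h_{r+1}$. Since $h_{r+1}$ vanishes on $[-T_r,T_r]$,
$$
\|h_{r+1}\|_{r+1}\le C\exp\Bigl(-\frac{\kappa\,T_r^2}{2r(r+1)}\Bigr)\|f_r\|_r .
$$
As $T_r^2=16^r$ and $T_{r+1}^{3/2}=8^{r+1}$, this gain outweighs the loss in Eq.~(\ref{eq:res}). Hence $\sum_r\|f_r\|_r<\infty$ and $\|h_r\|_r\to0$. By Eq.~(\ref{eq:R}), the function
$$
U:=1+\sum_{r\ge1}R_rf_r
$$
is holomorphic and $m$-periodic off the lines $\Re z\in m\ZZ$, and $U(1)=1$. Summing the relations for $f_r$, we find that $f:=\sum_rf_r$ equals $(BU)(it)$ almost everywhere. Here $BU$ is holomorphic in $|\Re z|<\frac14$.

The integers $n_r(\tau)$ are bounded on bounded intervals, uniformly in $r$. Therefore, near any point $it_0$, the function $U$ differs by a holomorphic function from the Cauchy integral
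$$
-\frac1{2\pi}\int_{t_0-1}^{t_0+1}\frac{(BU)(i\tau)}{z-i\tau}\,\rd\tau .
$$
This integral continues analytically across the axis from either side, and its left branch exceeds its right branch by $BU$. By periodicity, the left branch of $U$ is $U(z+m)$. Consequently, the restriction of $U$ to $0<\Re z<m$ continues analytically to a solution of Eq.~(\ref{eq:U}).

By Eqs.\ (\ref{eq:R}) and (\ref{eq:U}), this solution is bounded by $C\re^{\kappa t^2}/\dist(\Re z,m\ZZ)$ in its whole domain. The submean inequality for $|U|^{1/2}$ on disks of radius $1/8$ now gives $U=O(\re^{2\kappa t^2})$ in $0\le\Re z\le m$.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
Let $n(t)$ be the integer nearest to $m\kappa t/\pi$, and let $M(b)$ be the operator on $L^2(\RR)$ with kernel
$$
\re^{\kappa(t^2-\tau^2)}\sum_{k=1}^{m-1}Q_k(it;b)\,E_{n(t)}(k+it-i\tau).
$$
By Eq.~(\ref{eq:E}), the kernel is bounded by $C|b|\,\psi(t-\tau)$. So $\|M(b)\|\le C|b|$ and $\|\chi_TM(b)\|_{\rm HS}^2\le C|b|^2T$. The plurisubharmonic functions
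$$
u_T(b):=T^{-1}\ln|\dett(I-\chi_TM(b))|,\qquad T\in\NN,
$$
satisfy $u_T(0)=0$ and $u_T\le C|b|^2$. Hence a subsequence converges in $L^1_{\rm loc}$ to a plurisubharmonic function $u\not\equiv-\infty$ (see Ref.\ \cite[Theorem 3.2.12]{Hor}).

Suppose that for $b=b_0$ there is a solution $U\not\equiv0$ with the stated decay. The residue theorem in the strip gives, for every $n\in\ZZ$,
$$
U(z)=\int_\RR E_n(z-i\tau)\,(BU)(i\tau)\,\rd\tau,\qquad0<\Re z<m .
$$
Thus $g(t):=\re^{\kappa t^2}(BU)(it)$ is continuous, not identically zero, and $O(\re^{-\kappa t^2})$. Taking $z=k+it$ and $n=n(t)$, we get $g=M(b_0)g$. This already excludes small $b_0$.

The same argument applies to $\omega(\re^{2\pi iz})U(z)$ for any polynomial $\omega$. So the function $g_\omega(t):=\omega(\re^{-2\pi t})g(t)$ satisfies
$$
\bigl(I-\chi_TM(b_0)\bigr)g_\omega=(I-\chi_T)g_\omega .
$$
Let $\deg\omega<d:=\lceil\kappa T/(4\pi)\rceil$, and let $|\omega|$ be the sum of the moduli of the coefficients. For $|t|\ge T$ we have $|g_\omega(t)|\le C|\omega|\,\re^{-\kappa t^2/2}$. On the other hand, $|g|$ is bounded below on some interval. Expanding $\omega$ in Legendre polynomials on the image of that interval, we obtain $\|g_\omega\|\ge C^{-d}|\omega|$. Therefore $I-\chi_TM(b_0)$ has norm $\varepsilon_T\to0$ on a subspace of dimension $d$.

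On that subspace, $I-\chi_TM(b)$ has norm at most $\varepsilon_T+C|b-b_0|$. By Eq.~(\ref{eq:det}),
$$
u_T(b)\le\frac dT\ln\bigl(\varepsilon_T+C|b-b_0|\bigr)+C,\qquad|b-b_0|\le1 .
$$
In the limit, $u(b)\le\frac\kappa{4\pi}\ln|b-b_0|+C$ near $b_0$. That is, the Lelong number of $u$ at $b_0$ is at least $\kappa/(4\pi)$. Neither $u$ nor this bound depends on $b_0$. By Siu's theorem \cite{Siu}, the points where a plurisubharmonic function $u\not\equiv-\infty$ has Lelong number at least a given positive constant form a proper analytic subset. The proof is complete.
\end{proof}

\section{Proof of the main results}\label{sec6}

Note first that, by Eq.~(\ref{eq:West}), in vertical strips contained in $\sigma\ge-\frac12$,
\begin{equation}\label{eq:Wup}
|W_\delta(s)|\le C\,\re^{-\Theta_\delta(t)/m}\big/\Pi_{Z_-^\delta}(s).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th3}]
(a) Let $G$ correspond to $y$ as in Proposition~\ref{pr3}. Since $b=0$, the quotient $G/W$ is $m$-periodic. It is holomorphic in $-1<\sigma<m$, hence entire, and so
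$$
G(s)/W(s)=\sum_{n\in\ZZ}c_n\,\re^{-2\pi ins/m}.
$$
Given $t$, put $h:=(1+|t|)^{-1}$. On each side of $t$ there is $t'$ with $h\le|t'-t|\le2h$ whose distance from the ordinates of $Z$ is at least $ch$. Also $\Theta_0(t')=\Theta_0(t)+O(1)$. We compute $c_n$ by integrating over $\frac12\le\sigma\le m+\frac12$ at height $t'$, choosing $t'>t$ if $n\ge0$ and $t'<t$ otherwise. Equations (\ref{eq:West}) and (\ref{eq:Gbound}) give, uniformly in $n$ and $t$,
\begin{equation}\label{eq:cn}
|c_n|\,\re^{2\pi nt/m}\le C(1+|t|)^C\exp\Bigl(\frac{\pi|t|}2+\frac{\Theta_0(t)}m-\frac{2\pi|n|h}m\Bigr).
\end{equation}
If $c_n\ne0$, then Eqs.\ (\ref{eq:cn}) and (\ref{eq:phase}) show that $n\in\calN$, and this implies $2\pi n\in J$.

Summing Eq.~(\ref{eq:cn}) over $n$, we find that $\sum_n|c_n|<\infty$ and
$$
\sum_n\bigl|c_n\Gamma(-s)W(s)\,\re^{-2\pi ins/m}\bigr|\le C(1+|t|)^C,\qquad\sigma=\tfrac12 .
$$
On this line, $\Gamma(-s)G(s)$ is the Fourier transform of $\re^{-v/2}\bigl(y(\re^v)-y(0)\bigr)$. We may therefore invert term by term in tempered distributions, which gives the expansion. The map $y\mapsto(c_n)$ is linear and vanishes only on constants, whence the bound on $\dim\calB$.

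(b) If $2\pi n$ is interior to $J$, then by Eq.~(\ref{eq:phase}) there is $\eta>0$ such that
$$
\Theta_0(t)-2\pi nt\ge-m(\pi/2-\eta)|t|-C .
$$
By Eq.~(\ref{eq:Wup}), the function $W(s)\re^{-2\pi ins/m}$ satisfies Eq.~(\ref{eq:Gcond}). These functions are linearly independent, and Proposition~\ref{pr4} applies to them and to their linear combinations. The dimension formula then follows from part~(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
If $K<0$, then $J=\varnothing$ and Theorem~\ref{th3}(a) applies. If $K>0$, Proposition~\ref{pr2} provides $\delta>0$ with $K_\delta>0$. The list $Z_-^\delta$ is separated. By Eqs.\ (\ref{eq:Theta}) and (\ref{eq:Wup}), every function $W_\delta(s)\re^{-2\pi ins/m}$, $n\in\ZZ$, satisfies Eq.~(\ref{eq:Gcond}). Proposition~\ref{pr4} gives $\dim\calB=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
In case (a) choose $\delta>0$ with $K_\delta>0$, and in case (b) take $\delta=0$. Set $\kappa:=|K_\delta|/(8m)$, so that $|\Theta_\delta(t)|/m\sim4\kappa t^2$. With $z=s+\frac12$, the substitution $G(s)=W_\delta(s)U(z)$ turns Eq.~(\ref{eq:diff}) into Eq.~(\ref{eq:U}), where
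$$
Q_k(z;b):=P_k(s)\,\frac{W_\delta(s+k)}{W_\delta(s+m)}\,.
$$
These functions are linear in $b$. The zeros of $W_\delta$ lie in $\sigma\ge m-\frac18$ and its poles in $\sigma\le0$. So Eq.~(\ref{eq:West}) gives
\begin{equation}\label{eq:Wmid}
|W_\delta(s)|\asymp\re^{-\Theta_\delta(t)/m},\qquad\tfrac14\le\sigma\le m-\tfrac14 .
\end{equation}
Hence the $Q_k$ are bounded and holomorphic in $|\Re z|<\frac14$, and Proposition~\ref{pr5} applies.

(a) Take $U$ from Proposition~\ref{pr5}(a), and put $G_n(s):=W_\delta(s)U(z)\re^{2\pi inz}$, $n\in\ZZ$. By Eq.~(\ref{eq:Wup}),
$$
|G_n(s)|\le C_n\re^{-\kappa t^2}\big/\Pi_{Z_-^\delta}(s),\qquad-\tfrac12\le\sigma\le m-\tfrac12 .
$$
Continue $G_n$ to the right by Eq.~(\ref{eq:diff}), written as
$$
G_n(s+m)=W_\delta(s+m)U(z)\re^{2\pi inz}+\sum_{k=1}^{m-1}P_k(s)G_n(s+k),\qquad|\sigma|\le\tfrac12 .
$$
The right-hand side is holomorphic and $O(\re^{-\kappa t^2})$. Thus all $G_n$ satisfy the hypotheses of Proposition~\ref{pr4}, and $\dim\calB=\infty$.

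(b) Let $y$ be a bounded solution, and let $G$ be as in Proposition~\ref{pr3}. Then $U(z):=G(s)/W_0(s)$ is a solution of Eq.~(\ref{eq:U}). By Eqs.\ (\ref{eq:Gbound}) and (\ref{eq:Wmid}), $U=O(\re^{-3\kappa t^2})$ for $\frac12\le\sigma\le m-\frac12$. For $|\sigma|\le\frac12$ we have
$$
U(z)=\frac{G(s+m)-\sum_{k=1}^{m-1}P_k(s)G(s+k)}{W_0(s+m)}\,.
$$
By Eqs.\ (\ref{eq:West}) and (\ref{eq:Gbound}), the same bound holds on the line $\sigma=-\frac12$, and also on horizontal segments at distance at least $c$ from the ordinates of $Z$. For small $c$, such heights occur in every unit interval. The maximum principle on the resulting rectangles gives $U=O(\re^{-2\kappa t^2})$ throughout $0\le\Re z\le m$.

If $b$ is small or lies outside the analytic set of Proposition~\ref{pr5}(b), it follows that $U\equiv0$. Hence $G\equiv0$, and $y$ is constant.
\end{proof}

\begin{proof}[Proof of the Corollary]
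Weyl's theorem \cite{Weyl} states that $\sum_jw_j=1$ and that, for rationally independent $\ln\alpha_j$, the mean motion of $P(it)$ is $\sum_jw_j\ln\alpha_j$. Multiplying all $\alpha_j$ by $\gamma$ adds $\ln\gamma$ both to this sum and to $K$. We may therefore assume that the $\ln\alpha_j$ are independent, so that $\dim\TT=\ell$. Since $\ell\ge3$, the set $\{\zeta\in\TT:\sum_ja_{j0}\zeta_j=0\}$ has codimension at least $2$, and its translates along the curve $\zeta(t)$ sweep out a null set. As in Proposition~\ref{pr1}(b), the imaginary zeros of $P$ then have density zero. So the rule (\ref{eq:jumps}) does not affect the limit (\ref{eq:K}), and $K$ is Weyl's mean motion.
\end{proof}

\end{document}
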